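# Gauss–Newton phase retrieval from the optimal number of coded diffraction patterns

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved that the minimum-norm Gauss–Newton method recovers a fixed signal in $\mathbb C^n$ from $O(\log^6 n)$ coded diffraction patterns without resampling. We prove that the same algorithm needs only $O(\log n)$ masks, with a constant basin radius and a constant noise tolerance. This number of masks is optimal. When the linearized problem is solved in $\ell_1$, one draw of $O(\log n)$ masks recovers all signals simultaneously, convergence is quadratic from the first step, and a constant fraction of the data may be corrupted arbitrarily. The main tool is a uniform law of large numbers for masked Fourier measurements.

## 1. Setting and previous results

Let $n\ge2$ and $f_k=(e^{2\pi \mathrm i kp/n})_{0\le p<n}$. The masks $D_\ell=\operatorname{diag}(d_{\ell p})_p$, $1\le\ell\le L$, have independent entries distributed as $d$, where
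$$
\mathbb Ed=\mathbb Ed^2=0,\qquad \mathbb E|d|^2=1,\qquad \mathbb E|d|^4=2,\qquad |d|\le M .
$$
This is the model of [1] without its symmetry assumption. Put $m=nL$, $a_{\ell k}=D_\ell f_k$ and $Av=(a_{\ell k}^*v)_{\ell,k}$. The data are
$$y=|Ax|^2+\xi,\qquad \xi\in\mathbb R^m .$$

Operations on vectors in $\mathbb C^m$ are entrywise. We write $\langle g\rangle=\frac1m\sum_{\ell,k}g(\ell,k)$ and $\|g\|_{L^p}=\langle|g|^p\rangle^{1/p}$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_*$ is the trace norm. For Hermitian $Z$ and real $g$, set
$$
\mathcal A(Z)=(a_{\ell k}^*Za_{\ell k})_{\ell,k},\qquad 
\mathcal A^*(g)=\frac1m\sum_{\ell,k}g(\ell,k)\,a_{\ell k}a_{\ell k}^* .
$$
The residual, its real-linear Jacobian, and the horizontal space are
$$
F(z)=|Az|^2-y,\qquad J_zv=2\operatorname{Re}(\overline{Az}\,Av)=\mathcal A(zv^*+vz^*),\qquad 
\mathcal H_z=\{v:z^*v\in\mathbb R\}.
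$$
Let $\operatorname{dist}(z,x)=\min_\vartheta\|z-e^{\mathrm i\vartheta}x\|$. The relative error of an iterate is $e_t=\operatorname{dist}(z_t,x)/\|x\|$.

**Algorithm 1** (Huang and Wang [1]). Let $\lambda=\langle y\rangle$, and let $v_0$ be a unit leading eigenvector of $Y=\mathcal A^*(y)$. Set $z_0=\sqrt\lambda\,v_0$ and $z_{t+1}=z_t-J_{z_t}^\dagger F(z_t)$.

The main theorem of [1, Theorem 4.1] assumes that $x$ is fixed, $L\gtrsim\log^6m$, and $\|\xi\|_\infty\lesssim\|x\|^2\log^{-5/2}m$. It gives contraction by $15/16$ in a basin of relative radius of order $\log^{-5/2}m$. After $O(\log n)$ steps it gives a quadratic recursion with constant $2M^2\sqrt n$. A resampled version in [1] reaches accuracy $\varepsilon$ with $O(\log^2n\,\log\log(1/\varepsilon))$ masks.

The best results for other methods also concern a fixed signal.

- Candès, Li and Soltanolkotabi used $O(\log^4n)$ masks for PhaseLift [2] and for Wirtinger flow [3].
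- Gross, Krahmer and Kueng [4] obtained $O(\log^2n)$ for PhaseLift, and showed that erasure masks require $\Omega(\log n)$.
- G. Huang and S. Li [5] obtained $O(\log n)$ for noiseless PhaseLift.
- With $L\asymp\log n$, Cai, Jin, Wu and Xia [6] obtained the PhaseLift error bound $O(\log^2n)\|\xi\|_{L^2}$. They also proved that the factorized loss has a benign landscape at width $O(\log^5n)$.

Both [1] and [5] leave open the recovery of all signals from one draw of the masks. Reducing the exponent 6 is also posed as a problem in [1].

## 2. New results

In Theorems 1 and 2 and Corollary 5, the positive constants $C,c,\rho,\gamma,\tau$ depend only on $M$.

**Theorem 1.** *Fix $x\neq0$ and let $L\ge C\log n$. With probability at least $1-e^{-cL}$, for every $\xi$ with $\|\xi\|_\infty\le c\|x\|^2$, Algorithm 1 satisfies $e_t\le\rho$ and*
$$
e_{t+1}\le\min\Big\{\frac34,\;M^2\sqrt n\,e_t\Big\}\,e_t+\frac{\|\xi\|_{L^2}}{\|x\|^2}\qquad\text{for all }t\ge0 .
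$$
*The same holds from every starting point with $e_0\le\rho$.*

To obtain uniformity in $x$ and remove the factor $\sqrt n$, we change the norm in the Gauss–Newton subproblem. Define
$$\sigma_\gamma(g)=\min_{|S|\le\gamma m}\|1_{S^c}\,g\|_{L^1}.$$
This quantity ignores the $\lfloor\gamma m\rfloor$ entries of largest modulus, and $\sigma_\gamma(g)\le\|g\|_{L^2}$.

**Algorithm 2.** Let $\lambda=\sigma_\gamma(y)$, and let $v_0$ be a unit leading eigenvector of $Y=\mathcal A^*(\min(|y|,\tau\lambda))$. Set $z_0=\sqrt\lambda\,v_0$ and
$$
z_{t+1}\in z_t+\operatorname*{argmin}_{v\in\mathcal H_{z_t}}\|F(z_t)+J_{z_t}v\|_{L^1}.
$$

Each step is a linear program. This is a Gauss–Newton method for a convex composite loss, as in Burke and Ferris [8]. Duchi and Ruan [9] analyzed its proximal version for phase retrieval with independent measurements. Truncating the spectral initializer goes back to Chen and Candès [10].

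**Theorem 2.** *Let $L\ge C\log n$. With probability at least $1-e^{-cL}$, simultaneously for all $x\ne0$ and all $\xi$ with $\nu:=\sigma_\gamma(\xi)/\|x\|^2\le c$, Algorithm 2 satisfies*
$$
e_{t+1}\le C(e_t^2+\nu)\qquad\text{and}\qquad e_t\le2^{-2^t}+C\nu\qquad\text{for all }t\ge0 .
$$

The table compares orders of magnitude. Its last column counts noiseless iterations to accuracy $\varepsilon$.

| | Masks | Signals | Basin radius | Iterations |
|---|---|---|---|---|
| [1], fixed data | $\log^6n$ | one | $\log^{-5/2}m$ | $\log n+\log\log\frac1\varepsilon$ |
| [1], resampled | $\log^2n\,\log\log\frac1\varepsilon$ | one | constant | $\log\log\frac1\varepsilon$ |
| Theorem 1 | $\log n$ | one | constant | $\log n+\log\log\frac1\varepsilon$ |
| Theorem 2 | $\log n$ | all | constant | $\log\log\frac1\varepsilon$ |

The number of masks in both theorems is optimal for every admissible mask distribution.

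**Proposition 3.** *Let $0<\eta<1$, and let the masks have any joint distribution with $|d_{\ell p}|\le M$. Suppose that an estimator $\hat x$ has the following property for each unit $x$: with probability at least $1/2$, $\operatorname{dist}(\hat x,x)<1/\sqrt2$ for all $\|\xi\|_\infty\le\eta$. Then $L\ge\log(n/2)/\log\lceil M^2/\eta\rceil$.*

Call an event **typical** if there are $C,c>0$ such that it has probability at least $1-e^{-cL}$ whenever $L\ge C\log n$. These constants may depend on $M$ and on explicitly fixed parameters, but not on $n$, $L$ or $x$. The intersection of a fixed number of typical events is typical. Let $a$ be distributed as $D_1f_k$, with $k$ uniform and independent of $D_1$.

**Theorem 4 (uniform law of large numbers).** *Fix $\epsilon>0$ and a continuous $\phi:\mathbb C^r\to\mathbb R$ with $|\phi(w)|\le B(1+\|w\|^2)$. Typically,*
$$
\sup_{\|v_1\|,\dots,\|v_r\|\le1}\big|\langle\phi(Av_1,\dots,Av_r)\rangle-\mathbb E\phi(a^*v_1,\dots,a^*v_r)\big|\le\epsilon .
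$$

Cherapanamjeri and Nelson [7] proved such a law for Lipschitz functions and Hadamard transforms with Gaussian diagonals. They need $O(\log^5n)$ blocks at fixed accuracy and confidence. Like them, we reveal the masks in groups of coordinates ordered by the size of the entries of $v$. The order $\log n$ comes from two further steps. We separate the linear part of each increment, and we telescope that part a second time so that its union bounds involve only the earlier groups.

Theorem 4 also answers the uniformity question of [5] and removes the logarithmic losses in [6].

**Corollary 5.** *Let $L\ge C\log n$. Each of the following holds with probability at least $1-e^{-cL}$.*

*(a) For all $x$ and $\xi$, every minimizer $X$ of $\|\mathcal A(X)-y\|_{L^1}$ over $X\succeq0$ satisfies $\|X-xx^*\|_*\le C\sigma_\gamma(\xi)$.*

*(b) For fixed $x\neq0$, $\xi=0$ and every $r\ge C$, every second-order critical point of $V\mapsto\|\mathcal A(VV^*)-y\|_{L^2}^2$ on $\mathbb C^{n\times r}$ satisfies $VV^*=xx^*$.*

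We do not prove uniformity in $x$ for Algorithm 1, and we do not address the question in [1] about random initialization.

## 3. Proof of the uniform law of large numbers

Parseval's identity gives
$$
\|Av\|_{L^2}^2=\sum_p|v(p)|^2\,\frac1L\sum_\ell|d_{\ell p}|^2\le M^2\|v\|^2. \tag{1}
$$
Hoeffding's inequality gives, for $\|v\|\le1$,
$$
\mathbb P(|a^*v|>s)\le4e^{-s^2/(4M^2)}. \tag{2}
$$
We use two more standard inequalities for a function $Z$ of independent variables.

- **McDiarmid.** If changing the $i$th variable changes $Z$ by at most $c_i$, then $Z\le\mathbb EZ+(\frac u2\sum c_i^2)^{1/2}$ with probability at least $1-e^{-u}$.
- **Talagrand** [11, Theorem 2.1.13]. If the variables are complex and bounded by $M$, and $Z$ is convex and $b$-Lipschitz, then $|Z-\mathbb EZ|\le CMb\sqrt u$ with probability at least $1-Ce^{-u}$. Here $C$ is absolute.

In Talagrand's inequality it suffices to check the hypotheses on the polydisc, since a convex $b$-Lipschitz function on a convex set extends to one on the whole space.

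**Proposition 6.** *Let $R\ge1$, $\Lambda\ge3\log m$ and $\delta=\sqrt{\Lambda/L}$. With probability at least $1-e^{-\Lambda}$,*
$$
\sup_{\|v\|\le R}\big|\langle e^{\mathrm i\operatorname{Re}Av}\rangle-\mathbb Ee^{\mathrm i\operatorname{Re}a^*v}\big|\le C_{M,R}\,\delta .
$$

*Proof.* Constants in this proof depend only on $M$ and $R$.

**Step 1: decomposition.** Round the real and imaginary parts of $v$ toward zero to multiples of $m^{-1/2}$. This moves $v$ by at most $\sqrt{2/L}\le\delta$. Both averages are $M$-Lipschitz in $v$ by (1), so it suffices to treat such grid vectors.

Rank the coordinates of $v$ from $1$ to $n$ by decreasing modulus, breaking ties by position. For $0\le j\le N:=\lfloor\log_2n\rfloor$, let $T_j$ be the set of coordinates with ranks in $[2^j,2^{j+1})$. Put $v_j=1_{T_j}v$ and $\alpha_j=2^{j/2}\|v_j\|_\infty$. Since $\alpha_0\le R$ and $\alpha_j^2\le2\|v_{j-1}\|^2$ for $j\ge1$,
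$$
\|v_j\|\le\alpha_j,\qquad\sum_j\alpha_j^2\le3R^2. \tag{3}
$$
For each deterministic $v$, define vectors in $\mathbb C^m$ by
$$
\theta_j=\operatorname{Re}Av_j,\qquad G_j=e^{\mathrm i(\theta_0+\dots+\theta_j)},\qquad G_{-1}=1,
$$
$$
\Delta_j=G_{j-1}\big(e^{\mathrm i\theta_j}-\mathbb Ee^{\mathrm i\theta_j}\big),\qquad X_j=\prod_{q>j}\mathbb Ee^{\mathrm i\theta_q}.
$$
The $\theta_j$ are independent because the $T_j$ are disjoint. Also $X_j\Delta_j=X_jG_j-X_{j-1}G_{j-1}$. Hence
$$
\langle e^{\mathrm i\operatorname{Re}Av}\rangle-\mathbb Ee^{\mathrm i\operatorname{Re}a^*v}=\sum_{j=0}^N\langle X_j\Delta_j\rangle. \tag{4}
$$

**Step 2: three estimates.** We claim that, with probability at least $1-e^{-\Lambda}$, the following hold for all grid vectors and all $-1\le q<j\le N$:
$$
\max_k\Big|\frac1L\sum_\ell\Delta_j(\ell,k)\Big|\le C2^{j/2}\delta, \tag{5}
$$
$$
\big|\langle\Delta_j\rangle-\mathrm i\langle G_{j-1}\theta_j\rangle\big|\le C\alpha_j^2\delta, \tag{6}
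$$
$$
|\langle g\,\theta_j\rangle|\le C\alpha_j\|g\|_{L^2}\big(L^{-1/2}+2^{(q-j)/2}\delta\big). \tag{7}
$$
In (7), $g$ is $G_q$ or, when $q\ge0$, $G_q-G_{q-1}$.

The *$j$-history* of $v$ is the list of positions and values of its coordinates of rank less than $2^{j+1}$. It determines $T_0,\dots,T_j$ and $v_0,\dots,v_j$. For $j\ge-1$, the number of $j$-histories is at most $(9R^2mn)^{2^{j+1}}\le e^{C2^j\Lambda}$.

Put $u_j=C'2^j\Lambda$. We prove two statements.

- For a fixed $j$-history, (5) and (6) fail with probability at most $Cne^{-u_j}$.
- For a fixed $q$-history, outside an event of probability $Cne^{-u_q}$, (7) holds for all $j>q$ and **all** $v$ with that history.

For a large enough constant $C'$, summing over histories and levels proves the claim.

*Proof of (5).* For fixed $k$, the variables $\Delta_j(\ell,k)$ are independent in $\ell$, centered, and bounded by 2. Apply Hoeffding's inequality and a union bound over $k$.

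*Proof of (6).* Let $\psi(s)=e^{\mathrm is}-1-\mathrm is$. Since $\mathbb E\theta_j=0$, the quantity to bound is $\langle G_{j-1}(\psi(\theta_j)-\mathbb E\psi(\theta_j))\rangle$. Condition on the mask entries outside $T_j$. This fixes the unimodular vector $G_{j-1}$.

Let $\omega(s)$ be the real or imaginary part of $G_{j-1}(\ell,k)\psi(s)$. Then $\omega'(0)=0$ and $|\omega''|\le1$. Thus $\omega=(\omega+s^2/2)-s^2/2$ is a difference of convex functions whose derivatives are bounded by $2|s|$. It therefore suffices to bound $|Z-\mathbb EZ|$ for four variables of the form
$$
Z=\frac1m\sum_{\ell,k}\omega_{\ell k}(\theta_j(\ell,k)),\qquad \omega_{\ell k}\text{ convex},\quad|\omega_{\ell k}'(s)|\le2|s| .
$$
Such a $Z$ is a convex function of $\mathbf d=(d_{\ell p})_{\ell\le L,\,p\in T_j}$. For $\mathbf d,\mathbf d'$ in the polydisc of radius $M$, Cauchy–Schwarz and Parseval give
$$
|Z(\mathbf d)-Z(\mathbf d')|\le2\big(\|\theta_j\|_{L^2}+\|\theta_j'\|_{L^2}\big)\|\theta_j-\theta_j'\|_{L^2}
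\le4M\alpha_j\cdot\frac{2^{-j/2}\alpha_j}{\sqrt L}\,\|\mathbf d-\mathbf d'\| .
$$
Talagrand's inequality with $u=u_j$ gives (6).

*Proof of (7).* Fix the $q$-history and condition on the mask entries in $T=T_0\cup\dots\cup T_q$. This fixes $g$. Put $\hat g_\ell(p)=\frac1n\sum_kg(\ell,k)\overline{f_k(p)}$, so that $\sum_{\ell,p}|\hat g_\ell(p)|^2=L\|g\|_{L^2}^2$. For $w$ supported outside $T$,
$$
\langle g\,Aw\rangle=\sum_{p\notin T}w(p)\,\zeta_p,\qquad\zeta_p=\frac1L\sum_\ell\overline{d_{\ell p}}\,\hat g_\ell(p).
$$
Let $Z$ be the supremum of $|\langle g\,Aw\rangle|$ over all such $w$ with $\|w\|\le1$ and $\|w\|_\infty\le2^{-j/2}$. Then
$$\mathbb EZ\le\Big(\sum_{p\notin T}\mathbb E|\zeta_p|^2\Big)^{1/2}\le L^{-1/2}\|g\|_{L^2}.$$
Changing $d_{\ell p}$ changes $Z$ by at most $2M2^{-j/2}|\hat g_\ell(p)|/L$. By McDiarmid's inequality, with probability at least $1-e^{-u_q}$,
$$
Z\le L^{-1/2}\|g\|_{L^2}\big(1+M2^{-j/2}\sqrt{2u_q}\big).
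$$
Apply this to $g$ and $\bar g$, for each $j>q$. This bounds $\langle g\operatorname{Re}Aw\rangle$. For every $v$ with the given $q$-history, $w=v_j/\alpha_j$ is admissible unless $\alpha_j=0$, in which case $\theta_j=0$. This proves (7), and hence the claim.

**Step 3: reduction to the linear terms.** The rest of the proof is deterministic.

For $\zeta\in\mathbb C$, the variable $\operatorname{Re}(\bar d\zeta)$ has mean zero, variance $|\zeta|^2/2$, and modulus at most $M|\zeta|$. Taylor's formula gives
$$\big|\mathbb Ee^{\mathrm i\operatorname{Re}(\bar d\zeta)}-e^{-|\zeta|^2/4}\big|\le M|\zeta|^3 .$$
Let $\beta_j=\exp(-\frac14\sum_{q>j}\|v_q\|^2)\in(0,1]$. Comparing products of numbers in the unit disc, one coordinate at a time, we get
$$
\|X_j-\beta_j\|_\infty\le M\sum_{q>j}\sum_p|v_q(p)|^3\le M\sum_{q>j}2^{-q/2}\alpha_q^3 .
$$
The entry $X_j(\ell,k)$ does not depend on $\ell$. So (5) and (3) give
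$$
\sum_j|\langle(X_j-\beta_j)\Delta_j\rangle|\le C\delta\sum_{j<q}2^{(j-q)/2}\alpha_q^3\le C\delta .
$$
By (6) and (3), the modulus of (4) is therefore at most $C\delta+\sum_j|\langle G_{j-1}\theta_j\rangle|$.

**Step 4: the linear terms.** Put $q_j=\max(j-\lceil\log_2\Lambda\rceil,-1)$ and write
$$
G_{j-1}=G_{q_j}+\sum_{q_j<q<j}(G_q-G_{q-1}).
$$
For the first term we have $\|G_{q_j}\|_{L^2}=1$ and $2^{(q_j-j)/2}\delta\le L^{-1/2}+2^{-j/2}\delta$.

For $q_j<q<j$ we have $2^{j-q}\le\Lambda$, so $L^{-1/2}\le2^{(q-j)/2}\delta$. Also $\|G_q-G_{q-1}\|_{L^2}\le\|\theta_q\|_{L^2}\le M\alpha_q$. Thus (7) gives
$$
\sum_j|\langle G_{j-1}\theta_j\rangle|\le\frac C{\sqrt L}\sum_j\alpha_j+C\delta\sum_j2^{-j/2}\alpha_j+C\delta\sum_{0\le q<j}2^{(q-j)/2}\alpha_q\alpha_j .
$$
Each of the three terms is at most $C\delta$, by (3), Cauchy–Schwarz, and $N+1\le\Lambda$. ∎

**Proof of Theorem 4.** Call $\phi$ *good* if the conclusion holds for every $\epsilon>0$. Good functions form a vector space.

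First let $\phi$ be continuous with compact support. By mollification and Fourier inversion, $\phi$ is a uniform limit of functions
$$
w\mapsto\int_{\|\zeta\|\le R}e^{\mathrm i\operatorname{Re}\sum_i\zeta_iw_i}\,h(\zeta)\,d\zeta,\qquad h\in L^1(\mathbb C^r).
$$
We have $\sum\zeta_iAv_i=A(\sum\zeta_iv_i)$ and $\|\sum\zeta_iv_i\|\le\sqrt rR$. Apply Proposition 6 with $\Lambda=\eta L$ for a small constant $\eta$, which is allowed once $L\ge C_\eta\log n$. This shows that $\phi$ is good.

Next, $\phi_0(w)=1+\|w\|^2$ is good. This follows from (1), Hoeffding's inequality for $\frac1L\sum_\ell|d_{\ell p}|^2$, and a union bound over $p$.

Finally, let $\phi$ be general. Let $0\le\chi\le1$ be continuous, compactly supported, and equal to 1 for $\|w\|\le K$. Then $\phi\chi$ and $\phi_1=\phi_0-\phi_0\chi$ are good, and $|\phi-\phi\chi|\le B\phi_1$. By (2), uniformly in $v_1,\dots,v_r$,
$$\mathbb E\phi_1\le K^{-2}\,\mathbb E\phi_0^2\le C_{M,r}K^{-2}.$$
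So for large $K$, both the expectation and, typically, the empirical average of $|\phi-\phi\chi|$ are uniformly at most $\epsilon/3$. Hence $\phi$ is good. ∎

## 4. Uniform estimates

The moment assumptions give $\mathbb E[\overline{a(p)}a(q)\overline{a(r)}a(s)]=\delta_{pq}\delta_{rs}+\delta_{ps}\delta_{qr}$. Hence, as in [2], for Hermitian $Z$,
$$
\mathbb E[(a^*Za)\,aa^*]=Z+(\operatorname{tr}Z)I,\qquad\mathbb E(a^*Za)^2\ge\|Z\|_F^2. \tag{8}
$$

**Lemma 7.** *For each $\epsilon>0$ there is $K_\epsilon\ge2$, depending only on $\epsilon$ and $M$, such that the following is typical for each fixed $K\ge K_\epsilon$. For all unit $u$, all Hermitian $Z$ of rank at most two with $\|Z\|_F=1$, and all $g\in\mathbb R^m$,*
$$\|\mathcal A^*(1)-I\|\le\epsilon,\tag{9}$$
$$\langle\min(\mathcal A(Z)^2,K)\rangle\ge1-\epsilon,\tag{10}$$
$$\|\mathcal A^*(\min(|Au|^2,K))-I-uu^*\|\le\epsilon,\tag{11}$$
$$\|\mathcal A^*(g)\|\le K\|g\|_{L^1}+\epsilon\|g\|_\infty.\tag{12}$$

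*Proof.* Apply Theorem 4, with accuracy $\epsilon/2$, to
$$
|w_1|^2,\qquad\min\big((|w_1|^2\pm|w_2|^2)^2,K\big),\qquad\min(|w_1|^2,K)|w_2|^2,\qquad(|w_1|^2-K)_+ .
$$
By (2), for large $K$, truncation changes the expectations of the second and third functions by at most $\epsilon/2$. The fourth then has expectation at most $\epsilon/2$.

The first function gives (9). The second and third give (10) and (11) by (8), since $Z=\pm(v_1v_1^*\pm v_2v_2^*)$ with $\|v_i\|\le1$. For (12), note that for unit $u$,
$$
|u^*\mathcal A^*(g)u|\le\langle|g||Au|^2\rangle\le K\|g\|_{L^1}+\|g\|_\infty\langle(|Au|^2-K)_+\rangle. \qquad∎
$$

We record two consequences. Use (10) with $\epsilon=1/2$, and the inequality $|s|\ge\min(s^2,K)/\sqrt K$. This gives $\kappa=\kappa(M)\in(0,1]$ such that, typically,
$$
\|\mathcal A(Z)\|_{L^1}\ge2\kappa\|Z\|_F\qquad\text{for all Hermitian }Z\text{ of rank at most two}. \tag{13}
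$$
Next use (12) with $g=1_S$, and the spectral decomposition of $H$. For each $\epsilon>0$ this gives a constant $\gamma_\epsilon>0$ such that, typically,
$$
\|1_S\mathcal A(H)\|_{L^1}\le\epsilon\|H\|_*\qquad\text{for all Hermitian }H\text{ and all }|S|\le\gamma_\epsilon m. \tag{14}
$$
The subset estimates of [1, 6] give (14) only for $|S|\lesssim m/\log^4m$.

We also need some deterministic facts.

**Lemma 8.** *Let $\|x\|=1$ and $s\le1/4$. Suppose $Y$ is Hermitian, $\|Y-I-xx^*\|\le s$, and $|\lambda-1|\le s$. Then every unit leading eigenvector $v_0$ of $Y$ satisfies $\operatorname{dist}(\sqrt\lambda\,v_0,x)\le3s$.*

*Proof.* The top eigenvalue $\mu$ is at least $2-s$. Projecting $Yv_0=\mu v_0$ onto $x^\perp$ gives $(\mu-1)\|v_0^\perp\|\le s$. Hence $\operatorname{dist}(v_0,x)\le\sqrt2\|v_0^\perp\|\le2s$. Also $|\sqrt\lambda-1|\le s$. ∎

Given $z$, we always choose the phase of $x$ so that $z^*x\ge0$, and we put $h=z-x$. Then $\|h\|=\operatorname{dist}(z,x)$, $h\in\mathcal H_z$, and
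$$
F(z)=J_zh-|Ah|^2-\xi. \tag{15}
$$
For $v\in\mathcal H_z$,
$$
\|zv^*+vz^*\|_F^2=2\|z\|^2\|v\|^2+2(z^*v)^2\ge2\|z\|^2\|v\|^2. \tag{16}
$$
Both algorithms are scale equivariant, so we take $\|x\|=1$ in Sections 5 and 6.

## 5. Proof of Theorem 1

Algorithm 1 uses the untruncated weights $|Ax|^2$. Bounding them by their maximum before applying the matrix Bernstein inequality costs a logarithm. We avoid this loss by dilating each mask to an isometry.

**Lemma 9.** *Fix a unit $x$ and a continuous $g:\mathbb C\to\mathbb R$ with $0\le g(w)\le|w|^2$. For $0<\epsilon\le1$,*
$$
\mathbb P\big(\|\mathcal A^*(g(Ax))-\mathbb E[g(a^*x)aa^*]\|>\epsilon\big)\le4n\,e^{-c_M\epsilon^2L}.
$$

*Proof.* For one mask $D$, let $\Sigma$ be a diagonal matrix of independent uniform signs, independent of $D$. Put
$$
W=\begin{pmatrix}D/M\\ \Sigma\,(I-D^*D/M^2)^{1/2}\end{pmatrix},\qquad b_k=Wf_k,\qquad 
B=\frac1n\sum_kg(f_k^*D^*x)\,b_kb_k^* .
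$$
Build independent copies $B_\ell$ from the masks $D_\ell$. Then $\mathcal A^*(g(Ax))$ is the upper left block of $\frac{M^2}L\sum_\ell B_\ell$.

Since $W^*W=I$, the vectors $b_k/\sqrt n$ are orthonormal. Therefore $B^p=\frac1n\sum_kg(f_k^*D^*x)^pb_kb_k^*$.

For unit $w$, the variable $w^*b_k$ is a sum of independent centered terms, bounded by constants whose squares sum to 1. So $\mathbb E|w^*b_k|^4\le3$. By (2), $\mathbb E|a^*x|^{4p}\le4(4M^2)^{2p}(2p)!$. Cauchy–Schwarz now gives
$$\|\mathbb EB^p\|\le p!\,C_1^p\qquad(p\ge2),\qquad C_1=16M^2.$$
Consequently, for $|s|\le1/(2C_1)$,
$$
\log\mathbb Ee^{sB}\preceq\mathbb Ee^{sB}-I\preceq s\,\mathbb EB+2C_1^2s^2I .
$$
For fixed Hermitian $H$ and random Hermitian $X$, one has $\mathbb E\operatorname{tr}e^{H+X}\le\operatorname{tr}e^{H+\log\mathbb Ee^X}$ [12, Corollary 3.3]. Applying this $L$ times gives
$$\mathbb E\operatorname{tr}\exp\Big(s\sum_\ell(B_\ell-\mathbb EB)\Big)\le2n\,e^{2C_1^2s^2L}.$$
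Markov's inequality with $s=\pm\epsilon/(4C_1^2M^2)$ finishes the proof. ∎

**The event.** By (2), there is a constant $K'$ with $\|\mathbb E[(|a^*x|^2-K')_+aa^*]\|\le10^{-5}$. We have
$$1_S|Ax|^2\le K'1_S+(|Ax|^2-K')_+.$$
Apply (14) to the first term and Lemma 9 to the second. This gives a constant $\gamma'\in(0,1]$ such that, typically,
$$
\|\mathcal A^*(1_S|Ax|^2)\|\le10^{-4}\qquad\text{for all }|S|\le\gamma'm. \tag{17}
$$
We also require (10) with $\epsilon=1/20$ and $K=K_{1/20}$. Decrease $\gamma'$ so that $K\gamma'\le1/20$, and set $\rho=\sqrt{\gamma'}/(100M^2)\le1/100$. By Lemma 9, (8) and (9), typically
$$
\|\mathcal A^*(|Ax|^2)-I-xx^*\|\le\rho/6,\qquad\big|\|Ax\|_{L^2}^2-1\big|\le\rho/6. \tag{18}
$$
We work on the intersection of these events, and take $c\le\rho/(6M^2)$.

**Initialization.** By (1), $\|\mathcal A^*(\xi)\|\le M^2\|\xi\|_\infty\le\rho/6$. Also $|\langle\xi\rangle|\le\rho/6$. Lemma 8 with $s=\rho/3$ gives $e_0\le\rho$.

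**One step.** This part follows the deterministic argument of [1, Proposition 7.1]. Let $\|h\|=\operatorname{dist}(z,x)\le\rho$, and let $S$ be the set where $|Ah|>1/(100M)$. By (1), $|S|\le\gamma'm$.

For unit $v\in\mathcal H_z$, (10) and (16) give
$$
\|1_{S^c}J_zv\|_{L^2}^2\ge\big(1-\tfrac1{20}-K\gamma'\big)\,2\|z\|^2\ge\tfrac32 .
$$
By (18) and (1),
$$
\|1_{S^c}J_zv\|_{L^2}\le\|J_xv\|_{L^2}+\|1_{S^c}J_hv\|_{L^2}\le2\sqrt{2.01}+0.02\le3 .
$$
On the real Euclidean space $\mathcal H_z$, let $P$ and $Q$ be the symmetric operators with quadratic forms $\|1_{S^c}J_zv\|_{L^2}^2$ and $\|1_SJ_zv\|_{L^2}^2$. Then $\frac32I\preceq P\preceq9I$ and $Q\succeq0$.

In particular, $\ker J_z=\mathbb R\,\mathrm iz=\mathcal H_z^\perp$, and $\|J_z^\dagger g\|\le\|g\|_{L^2}$ for all $g$. By (15), the next iterate $z_+$ satisfies
$$
z_+-x=J_z^\dagger|Ah|^2+J_z^\dagger\xi. \tag{19}
$$
Since $|Ah|^2=\frac12J_zh-\frac12J_xh$,
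$$
J_z^\dagger|Ah|^2=\tfrac12w+J_z^\dagger\big(1_{S^c}|Ah|^2-\tfrac121_SJ_xh\big),\qquad w=(P+Q)^{-1}Qh .
$$
The last term has norm at most $0.02\|h\|$, by the definition of $S$, (1) and (17).

To bound $w$, write $\cdot$ for the real inner product. From $Pw=Q(h-w)$ we get $(h-w)\cdot Pw\ge0$. Since $(P-\frac32I)(9I-P)\succeq0$,
$$
\tfrac{21}2\|h\|\|Pw\|\ge\tfrac{21}2\,w\cdot Pw\ge\|Pw\|^2+\tfrac{27}2\|w\|^2\ge\sqrt{54}\,\|Pw\|\|w\| .
$$
Thus $\|w\|\le1.43\|h\|$, and so $\|J_z^\dagger|Ah|^2\|\le\frac34\|h\|$. We also have
$$\big\|J_z^\dagger|Ah|^2\big\|\le\|Ah\|_\infty\|Ah\|_{L^2}\le M^2\sqrt n\,\|h\|^2.$$
Inserting both bounds into (19) gives the stated recursion. Since $\frac34\rho+c\le\rho$, the iterates remain in the basin. ∎

*Remark.* Fix $\beta>0$ and let $L\ge C_{M,\beta}\log n$. Lemma 9, Hoeffding's inequality and Lemma 8 give, with probability at least $1-m^{-\beta}$,
$$e_0\le C'_{M,\beta}\sqrt{(\log m)/L}+3M^2\|\xi\|_\infty .$$
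So the initial accuracy in [1, Theorem 4.1] is also recovered under the hypotheses of that theorem.

## 6. Proof of Theorem 2

We use the following elementary fact. If $\|f-g\|_{L^1}\le\|g\|_{L^1}$, then for every set $S$,
$$
\|f\|_{L^1}-2\|1_Sf\|_{L^1}\le2\|1_{S^c}g\|_{L^1}. \tag{20}
$$
To see this, use $|f-g|\ge|f|-|g|$ on $S^c$ and $|f-g|\ge|g|-|f|$ on $S$.

**The event.** Put $C_0=2M^2/\kappa\ge2$, $s=1/(12C_0)$ and $\tau=2K_{s/4}$. We require:

- (13);
- (9) and (11) with $\epsilon=s/4$, for both $K=\tau/2$ and $K=2\tau$;
- (12) with $\epsilon=s/(8\tau)$ and $K=K'':=K_{s/(8\tau)}$;
- (14) with $\epsilon=\epsilon_1:=\min(\kappa/3,s/4)$.

This event is typical, and it does not involve $x$ or $\xi$. Choose $\gamma,c>0$ so that
$$
2\gamma\le\gamma_{\epsilon_1},\qquad K''(c+2\tau\gamma)\le s/4,\qquad c\le\min\big(s/4,\,1/(8C_0^2)\big).
$$
Now let $x$ and $\xi$ be arbitrary with $\|x\|=1$ and $\nu\le c$. Let $S$ attain the minimum in $\sigma_\gamma(\xi)$.

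**Initialization.** Let $S'$ attain the minimum in $\lambda=\sigma_\gamma(y)$. By (9) and (14),
$$
\lambda\le\|1_{S^c}y\|_{L^1}\le1+\tfrac s4+\nu,\qquad
\lambda\ge\|1_{(S\cup S')^c}\,y\|_{L^1}\ge1-\tfrac s2-\nu .
$$
So $|\lambda-1|\le s$, and $\tau/2\le\tau\lambda\le2\tau$.

Let $g_0=\min(|Ax|^2,\tau\lambda)$. The map $\mathcal A^*$ preserves order. Hence (11) at the levels $\tau/2$ and $2\tau$ gives $\|\mathcal A^*(g_0)-I-xx^*\|\le s/4$.

The difference $g_1=\min(|y|,\tau\lambda)-g_0$ satisfies $|g_1|\le\min(|\xi|,2\tau)$. Thus $\|g_1\|_{L^1}\le\nu+2\tau\gamma$, and (12) gives $\|\mathcal A^*(g_1)\|\le s/2$. Lemma 8 now yields $e_0\le3s=1/(4C_0)$.

**One step.** Let $\|h\|=\operatorname{dist}(z,x)\le1/4$. Let $v$ be a minimizing step, and put $w=z+v-x=h+v\in\mathcal H_z$. By (15),
$$F(z)+J_zv=\mathcal A(Z)-g,\qquad Z=zw^*+wz^*,\quad g=|Ah|^2+\xi .$$
The feasible step $-h$ has objective value $\|g\|_{L^1}$, so (20) applies with $f=\mathcal A(Z)$. By (13), (14), (1) and $\|Z\|_*\le\sqrt2\|Z\|_F$,
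$$
\kappa\|Z\|_F\le\|\mathcal A(Z)\|_{L^1}-2\|1_S\mathcal A(Z)\|_{L^1}\le2M^2\|h\|^2+2\nu .
$$
Since $\|z\|\ge3/4$, (16) gives $\|Z\|_F\ge\|w\|$. Therefore
$$e_t\le\tfrac14\quad\Longrightarrow\quad e_{t+1}\le C_0(e_t^2+\nu).$$

**Induction.** We show that
$$e_t\le\frac{2^{-2^t}}{2C_0}+2C_0\nu .$$
This holds for $t=0$. If it holds for $t$, then $e_t\le1/(2C_0)\le1/4$, and
$$
e_{t+1}\le\frac{2^{-2^{t+1}}}{2C_0}+8C_0^3\nu^2+C_0\nu\le\frac{2^{-2^{t+1}}}{2C_0}+2C_0\nu. \qquad∎
$$

## 7. The lower bound and the corollary

**Proof of Proposition 3.** The noiseless data of the $p$th coordinate vector are $y(\ell,k)=|d_{\ell p}|^2$. Partition $[0,M^2]^L$ into $\lceil M^2/\eta\rceil^L$ cubes of side at most $\eta$.

If the points $(|d_{\ell p}|^2)_\ell$ of two coordinate vectors lie in one cube, those two signals can produce the same noisy data. Their distance is $\sqrt2$, so the estimator cannot succeed for both. For every choice of masks it therefore succeeds for at most $\lceil M^2/\eta\rceil^L$ coordinate vectors. Taking expectations gives $n/2\le\lceil M^2/\eta\rceil^L$. ∎

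**Proof of Corollary 5.** We first show that, typically, for all $x$ and all $X\succeq0$,
$$
\|H\|_*\le C_2\|\mathcal A(H)\|_{L^1},\qquad H=X-xx^*. \tag{21}
$$
We use the dual certificate of Candès and Li [13]. Choose a unit $u$ with $x\in\mathbb Cu$. Put $\Pi=I-uu^*$ and $H_\perp=\Pi H\Pi\succeq0$.

Let $\epsilon=1/(6(1+M^2/\kappa))$, $K=K_\epsilon$ and $g=2-\min(|Au|^2,K)$. Then $\|g\|_\infty\le K$. By (9) and (11), $\|\mathcal A^*(g)-\Pi\|\le3\epsilon$. Hence
$$
\operatorname{tr}H_\perp=\operatorname{tr}(H\Pi)\le K\|\mathcal A(H)\|_{L^1}+3\epsilon\|H\|_* .
$$
The matrix $H-H_\perp$ has rank at most two, so (13) and (1) give
$$
\|H-H_\perp\|_*\le\kappa^{-1}\big(\|\mathcal A(H)\|_{L^1}+M^2\operatorname{tr}H_\perp\big).
$$
Since $\|H\|_*\le\|H-H_\perp\|_*+\operatorname{tr}H_\perp$, these two bounds prove (21).

(a) Require (14) with $\epsilon=1/(4C_2)$, and take $\gamma\le\gamma_\epsilon$. A minimizer satisfies $\|\mathcal A(H)-\xi\|_{L^1}\le\|\xi\|_{L^1}$. Then (20), (21) and (14) give $\|H\|_*\le4C_2\sigma_\gamma(\xi)$.

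(b) We follow the approach of McRae [14], which is also used in [6]. Take $\|x\|=1$. By Lemma 9, typically $\|\mathcal A^*(y)\|\le3$.

Let $V$ be a second-order critical point. Put $H=VV^*-xx^*$, $\Gamma=\mathcal A^*(\mathcal A(H))$ and $E=\|\mathcal A(H)\|_{L^2}^2$. Let $h$ be the component of $x$ orthogonal to the range of $V$. Projecting the columns of $H$ orthogonally to that range gives $-hx^*$, so $\|h\|\le\|H\|_F$.

The first-order condition is $\Gamma V=0$. It gives $h^*\Gamma h=x^*\Gamma x=-\operatorname{tr}(\Gamma H)=-E$. The second-order condition is
$$\|\mathcal A(VU^*+UV^*)\|_{L^2}^2+2\operatorname{tr}(\Gamma UU^*)\ge0\qquad\text{for all }U.$$
Sum it over the $2r$ matrices $U$ with one column equal to $h$ or $\mathrm ih$ and the other columns zero. After division by 4,
$$
0\le\langle\mathcal A(VV^*)|Ah|^2\rangle+r\,h^*\Gamma h=h^*\mathcal A^*(y)h-(r+1)E .
$$
By (21), $(r+1)E\le3\|H\|_F^2\le3C_2^2E$. For $r\ge3C_2^2$ this forces $E=0$, and then $H=0$ by (21). ∎

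*Remark.* The proofs use only that the $f_k$ are orthogonal and have unimodular entries. All results therefore hold for multidimensional Fourier transforms and for Hadamard transforms.

## References

1. M. Huang and T. Wang, *The Gauss–Newton method for phase retrieval from coded diffraction patterns*, arXiv:2610.18021 (2026).
2. E. J. Candès, X. Li and M. Soltanolkotabi, *Phase retrieval from coded diffraction patterns*, Appl. Comput. Harmon. Anal. 39 (2015).
3. E. J. Candès, X. Li and M. Soltanolkotabi, *Phase retrieval via Wirtinger flow: theory and algorithms*, IEEE Trans. Inform. Theory 61 (2015).
4. D. Gross, F. Krahmer and R. Kueng, *Improved recovery guarantees for phase retrieval from coded diffraction patterns*, Appl. Comput. Harmon. Anal. 42 (2017).
5. G. Huang and S. Li, *PhaseLift for coded diffraction patterns: optimal sampling rate*, arXiv:2608.02450 (2026).
6. J.-F. Cai, Z. Jin, T. Wu and R. Xia, *Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns*, arXiv:2609.30825 (2026).
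7. Y. Cherapanamjeri and J. Nelson, *Uniform approximations for randomized Hadamard transforms with applications*, STOC 2022, arXiv:2203.01599.
8. J. V. Burke and M. C. Ferris, *A Gauss–Newton method for convex composite optimization*, Math. Programming 71 (1995).
9. J. C. Duchi and F. Ruan, *Solving (most) of a set of quadratic equalities: composite optimization for robust phase retrieval*, Inf. Inference 8 (2019).
10. Y. Chen and E. J. Candès, *Solving random quadratic systems of equations is nearly as easy as solving linear systems*, Comm. Pure Appl. Math. 70 (2017).
11. T. Tao, *Topics in Random Matrix Theory*, American Mathematical Society, 2012.
12. J. A. Tropp, *User-friendly tail bounds for sums of random matrices*, Found. Comput. Math. 12 (2012).
13. E. J. Candès and X. Li, *Solving quadratic equations via PhaseLift when there are about as many equations as unknowns*, Found. Comput. Math. 14 (2014).
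14. A. D. McRae, *Phase retrieval and matrix sensing via benign and overparametrized nonconvex optimization*, IEEE Trans. Inform. Theory (2026).
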